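\documentclass[12pt]{amsproc}

\usepackage{geometry, enumerate, amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\mcC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[$\sigma$-elementary rings of AGL-type]{A short proof of the classification of $\sigma$-elementary rings of AGL-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering number $\sigma(R)$ of a ring $R$ is the least number of proper subrings with union $R$, and $R$ is $\sigma$-elementary if all of its proper quotients have larger covering number. Swartz and Werner determined which rings of AGL-type are $\sigma$-elementary, and found the covering numbers of those that are. We give a short proof of their theorem that uses only textbook algebra. In particular, it requires neither the formula for the covering number of a matrix ring nor the classification of its maximal subrings.
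\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Rings in this article are associative, and a subring is any additive subgroup that is closed under multiplication. A family of proper subrings with union $R$ is a \textit{cover} of $R$. The least size of a cover is the \textit{covering number} $\sigma(R)$, which is $\infty$ when there is no cover.

The subject began with groups (see \cite{Cohn, DetomiLucchini, GaronziKappeSwartz, Tomkinson}). For rings, covering numbers were computed for matrix rings in \cite{Crestani, LucchiniMaroti}, for finite semisimple rings in \cite{PeruginelliWerner, Werner}, and for commutative rings in \cite{SWcomm}. A cover of a quotient $R/I$ pulls back to a cover of $R$, so $\sigma(R) \le \sigma(R/I)$, and this directs attention to the following rings.

\begin{Def}
We call $R$ \textit{$\sigma$-elementary} when the inequality $\sigma(R) \le \sigma(R/I)$ is strict for all two-sided ideals $I \ne \{0\}$.
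\end{Def}

Swartz and Werner \cite{SWall} classified the unital $\sigma$-elementary rings with finite covering number, and deduced that no ring has covering number $13$. Their classification rests on their study \cite{SW} of one family of rings. Write $M_n(q)$ for the ring of $n \times n$ matrices over the field $\F_q$.

\begin{Def}
Let $q_1$ and $q_2$ be powers of a prime $p$, and let $\F_q$ be the compositum of $\F_{q_1}$ and $\F_{q_2}$. For $n \ge 1$, the ring of \textit{AGL-type} with these parameters is
\[
A(n,q_1,q_2) := \begin{pmatrix} M_n(q_1) & \F_q^n \\ 0 & \F_{q_2} \end{pmatrix} \subseteq M_{n+1}(q).
\]
\end{Def}

Let $\omega(d)$ be the number of primes dividing $d$, and let $\binom{n}{k}_q$ be the number of subspaces of $\F_q^n$ of dimension $k$. Our purpose is to give a simpler proof of the main theorem of \cite{SW}.

\begin{thm}[Swartz and Werner]\label{thm:main}
Let $R = A(n,q_1,q_2)$ and write $q = q_1^d$. For $n \ge 2$, let $a$ be the least prime dividing $n$. The ring $R$ is $\sigma$-elementary in precisely the following cases.
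\begin{enumerate}[(1)]
\item $n = 1$ and $(q_1,q_2) \notin \{(2,2), (4,4)\}$. Here, $\sigma(R) = q+1$.
\item $n \ge 3$, $d < n - n/a$, and $(n,q_1) \ne (3,2)$. Here,
\[
\sigma(R) = q^n + \binom{n}{d}_{q_1} + \omega(d).
\]
\end{enumerate}
\end{thm}

We keep two things from \cite{SW}: the reduction to covering a subset $X$ of the semisimple quotient $S$ of $R$, and the cover that attains the formula. (For their antecedents in group theory, see \cite{DetomiLucchini, GaronziKappeSwartz}.) The difficulty lies in two lower bounds, one for covers of $X$ and one for covers of $S$. In \cite{SW}, the first uses the classification of maximal subrings in \cite{PeruginelliWerner}, a matching of subspaces with complements, an enumeration of Singer cycles in the relevant subrings, and a series of estimates. The second uses the formula for $\sigma(M_n(q_1))$ from \cite{Crestani, LucchiniMaroti} and further estimates.

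We obtain both bounds from one argument. We fix $\omega(d)+2$ test elements of $S$, and instead of counting elements in a subring, we count the subspaces and fields that a test element stabilizes or centralizes. These numbers can be read off at once, and one numerical lemma then serves both bounds. Moreover, the ring generated by a test element contains an $\F_{q_1}$-line in $M_n(q_1)$, which makes the classification of maximal subrings unnecessary. Matrices with one or two irreducible blocks were used for such bounds in \cite{Britnell, Crestani, LucchiniMaroti, SW}, and the exchange of the two counts is the usual identity for fixed point ratios, as in \cite{GuralnickKantor}. No result on covering numbers is assumed.

Section \ref{sect:prelim} contains the linear algebra that we need. In Section \ref{sect:small} we reduce to $S$ and settle the cases $n = 1$ and $d \ge n - n/a$. The test elements are introduced in Section \ref{sect:setup}, and the proof is completed in Section \ref{sect:AGL}.

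\section{Frequently used facts}\label{sect:prelim}

From now on, $F = \F_{q_1}$, $K = \F_{q_2}$, $V = F^n$, and $q = q_1^d$. We identify $F$ with the scalar matrices in $M_n(q_1)$. Recall that if the characteristic polynomial of $h \in M_n(q_1)$ has an irreducible factor $f$ of degree $k$, then $h$ stabilizes a subspace of dimension $k$, namely $F[h]u$ for any nonzero $u \in \ker f(h)$. We also use Schur's Lemma and the Density Theorem \cite[Chapter XVII]{Lang}, in the following form.

\begin{thm}\label{thm:density}
Let $B$ be a subring of $M_n(q_1)$ that contains $F$ and stabilizes no proper nonzero subspace of $V$. Then, the centralizer of $B$ in $M_n(q_1)$ is a division ring, and if this centralizer is $F$, then $B = M_n(q_1)$.
\end{thm}

\begin{lem}\label{lem:subspaces}
The space $V$ has at most $(q^n-1)/(q-1)$ nonzero subspaces of dimension at most $d$.
\end{lem}

\begin{proof}
Each such subspace is the image of one of the $q^n-1$ nonzero $F$-linear maps $\lambda: \F_q \to V$. The $q-1$ maps $y \mapsto \lambda(cy)$ with $c \in \F_q^\times$ are distinct and have the same image.
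\end{proof}

For a prime $\ell$, an \textit{$\ell$-field} is a field $L$ with $F \subseteq L \subseteq M_n(q_1)$ and $[L:F] = \ell$. If one exists, then $V$ is a vector space over it, so $\ell$ divides $n$.

\begin{lem}\label{lem:fields}
Let $\ell$ be a prime dividing $n$. The $\ell$-fields are conjugate under $\GL(n,q_1)$, and their number $N_\ell$ satisfies
\[
N_\ell = \frac{1}{\ell} \prod_{0 < j < n,\ \ell \nmid j} (q_1^n - q_1^j)
\qquad \text{and} \qquad
\frac{q_1^{n(n-n/\ell)}}{4\ell} < N_\ell < \frac{q_1^{n(n-n/\ell)}}{\ell}.
\]
\end{lem}

\begin{proof}
Fix an irreducible polynomial $f$ of degree $\ell$ over $F$. By the rational canonical form, the roots of $f$ in $M_n(q_1)$ form one conjugacy class, with centralizer $\GL(n/\ell,q_1^\ell)$. Each root lies in exactly one $\ell$-field, and each $\ell$-field contains exactly $\ell$ roots. So, the $\ell$-fields are conjugate and $\ell N_\ell = |\GL(n,q_1)|/|\GL(n/\ell,q_1^\ell)|$, which is the stated product. The bounds hold because this product has $n - n/\ell$ factors and
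\[
\prod_{i=1}^{n-1} (1 - q_1^{-i}) \ge \frac12 \Big(1 - \sum_{i=2}^{n-1} 2^{-i}\Big) > \frac14. \qedhere
\]
\end{proof}

\section{Basic reduction and small cases}\label{sect:small}

We write the elements of $R = A(n,q_1,q_2)$ as triples $(h,u,\beta)$ with $h \in M_n(q_1)$, $u \in \F_q^n$, and $\beta \in K$, so that
\[
(h,u,\beta)(h',u',\beta') = (hh',\ hu' + u\beta',\ \beta\beta').
\]
Deleting $u$ gives a homomorphism $\pi$ from $R$ onto $S := M_n(q_1) \oplus K$. Let $J$ be its kernel, and put
\[
X := \{(h,\beta) \in S : \det(h - \beta) = 0\},
\]
where $h - \beta$ is computed in $M_n(q)$. Let $\sigma_S(X)$ be the least number of proper subrings of $S$ whose union contains $X$. The next proposition is a form of \cite[Proposition 3.3]{SW}.

\begin{prop}\label{prop:reduction}
We have $\sigma(R) = \min\{\sigma(S),\ q^n + \sigma_S(X)\}$, and $R$ is $\sigma$-elementary if and only if $q^n + \sigma_S(X) < \sigma(S)$.
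\end{prop}

\begin{proof}
For $v \in \F_q^n$, the centralizer of $(1,v,0)$ in $R$ is
\[
S_v := \{(h, (h-\beta)v, \beta) : (h,\beta) \in S\}.
\]
These are $q^n$ distinct subrings, each mapped isomorphically onto $S$ by $\pi$. We claim that every proper subring $T$ with $\pi(T) = S$ is one of them. Identify $J$ with $\F_q^n$. The group $T \cap J$ is stable under multiplication by $M_n(q_1)$ and by $K$, and hence by the ring $M_n(q)$ that they generate. Since $T \ne R$, this forces $T \cap J = \{0\}$. Thus $\pi: T \to S$ is an isomorphism, and the element $(1,v,0)$ of $T$ above $(1,0)$ is central in $T$. Hence $T = S_v$.

If $(h,\beta) \notin X$, then $(h,u,\beta) \in S_v$ for $v = (h-\beta)^{-1}u$. So, the $S_v$ and the preimages of subrings covering $X$ together cover $R$, and $\sigma(R)$ is at most the stated minimum. Conversely, suppose that $\mcC$ is a cover of $R$ with $|\mcC| < \sigma(S)$. Each $S_v$ lies in a member of $\mcC$, since otherwise intersecting with $S_v \cong S$ would give too small a cover of $S$. By the claim, every $S_v$ belongs to $\mcC$, and the other members have proper images in $S$. These images cover $X$: given $(h,\beta) \in X$, take $u$ outside the image of $h-\beta$, so that $(h,u,\beta)$ lies in no $S_v$. Therefore $|\mcC| \ge q^n + \sigma_S(X)$.

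Finally, no element outside $J$ annihilates $J$ on both sides, so every nonzero ideal of $R$ meets $J$ nontrivially. The intersection is stable under $M_n(q)$, so the ideal contains $J$. Thus all proper quotients of $R$ are quotients of $S$, and $R$ is $\sigma$-elementary exactly when $\sigma(R) < \sigma(S)$.
\end{proof}

For $n \ge 2$, we need a crude version of the cover of $M_n(q_1)$ in \cite{LucchiniMaroti}. If the characteristic polynomial of $h$ is irreducible, then $F[h]$ is a field of degree $n$ over $F$, so $h$ centralizes an $a$-field. Otherwise, $h$ stabilizes a nonzero subspace of dimension at most $n/2$. The centralizer $C(L)$ of an $\ell$-field $L$ and the stabilizer $\Stab(U)$ of a proper nonzero subspace $U$ are proper subrings of $M_n(q_1)$, so
\begin{equation}\label{eq:upper}
\sigma(S) \le \sigma(M_n(q_1)) \le N_a + \sum_{1 \le k \le n/2} \binom{n}{k}_{q_1}.
\end{equation}

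\begin{thm}\label{thm:small}
\mbox{}
\begin{enumerate}[(1)]
\item If $n = 1$, then $R$ is $\sigma$-elementary exactly when $(q_1,q_2) \notin \{(2,2),(4,4)\}$, and then $\sigma(R) = q+1$.
\item If $n \ge 2$ and $d \ge n - n/a$, then $R$ is not $\sigma$-elementary. This includes all cases with $n = 2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $X = \{(\beta,\beta) : \beta \in F \cap K\}$ is a proper subring of $S$, so $\sigma_S(X) = 1$ and we must decide when $q + 1 < \sigma(S)$. This fails for $\F_2 \oplus \F_2$, which is the union of its three subrings of order $2$. It also fails for $\F_4 \oplus \F_4$, which is the union of $\F_2 \oplus \F_4$, $\F_4 \oplus \F_2$, and the graphs of the two automorphisms of $\F_4$.

In all other cases, there are nonzero $\alpha$ and $\beta$ with $F = \F_p(\alpha)$ and $K = \F_p(\beta)$ whose minimal polynomials $f, g \in \F_p[z]$ differ. This is clear if $q_1 \ne q_2$. If $q_1 = q_2 = 3$, take $1$ and $-1$. If $q_1 = q_2 \ge 5$, take a generator of $\F_q^\times$ and its inverse; these are not conjugate, because $p^i + 1 < q-1$ whenever $p^i < q$. By the Chinese Remainder Theorem for $z$, $f$, and $g$, every element of $S$ is a polynomial in $(\alpha,\beta)$ without constant term. So, no proper subring contains $(\alpha,\beta)$, and $\sigma(S) = \infty$ (cf.\ \cite{Werner}).

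(2) It is enough to show that $\sigma(S) \le q^n$. Since $d \ge n - n/a \ge n/2$, Lemmas \ref{lem:subspaces} and \ref{lem:fields} bound the right side of \eqref{eq:upper} by $q^n/2 + (q^n-1)/(q-1)$, which is less than $q^n$ if $q \ge 3$. If $q = 2$, then $d = 1$ and $n = 2$, and \eqref{eq:upper} reads $\sigma(S) \le 1 + 3 = q^n$.
\end{proof}

\section{Test elements for the general case}\label{sect:setup}

Until the proof of Theorem \ref{thm:main}, assume that $n \ge 3$ and $d < n - n/a$, and put
\[
t := \binom{n}{d}_{q_1} + \omega(d).
\]
The following lemma contains all of the remaining estimates.

\begin{lem}\label{lem:estimate}
Let $\ell$ be a prime dividing $n$. Then, $dt < q^n \le N_\ell$. If $(n,q_1) \ne (3,2)$, then $q^n + t < N_\ell$.
\end{lem}

\begin{proof}
Since $\omega(d) \le d-1$ and $V$ has subspaces of each dimension $1, \dots, d-1$, Lemma \ref{lem:subspaces} gives $t \le (q^n-1)/(q-1)$. As $d \le q-1$, we get $dt < q^n$.

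Since $n - n/\ell \ge d+1$, Lemma \ref{lem:fields} gives $N_\ell > q^n \cdot q_1^n/(4\ell)$. So $N_\ell > 2q^n > q^n + t$ whenever $q_1^n \ge 8\ell$, which holds unless $(n,q_1)$ is $(5,2)$ or $(3,2)$. For $(5,2)$, we have $d \le 3$ and $q^n + t \le 2^{15} + 155 + 1 < 64512 = N_5$. For $(3,2)$, we have $d = 1$ and $q^n = 8 = N_3$.
\end{proof}

For $k \ge 1$, let $F_k$ be the extension of $F$ of degree $k$ in an algebraic closure of $\F_q$. Let
\[
D := \{d\} \cup \{d/s : s \text{ is a prime dividing } d\},
\]
and put $K_k := K \cap F_k$ for $k \in D$. Since $FK = F_d$, restriction identifies the Galois groups of $F_d/F$ and $K/(F \cap K)$. Hence $FK_k = F_k$, $K_d = K$, and the other $K_k$ are $\omega(d)$ distinct maximal subfields of $K$. We also allow the index $k = 0$, with the conventions $F_0 := \{0\}$ and $K_0 := K$.

\begin{Def}\label{def:test}
For $k \in D \cup \{0\}$, choose generators $\beta_k$ of $K_k^\times$ and $\gamma_k$ of $F_{n-k}^\times$, and identify $V$ with $F_k \oplus F_{n-k}$ as an $F$-space. Let $h_k \in M_n(q_1)$ act as multiplication by $\beta_k$ on $F_k$ and by $\gamma_k$ on $F_{n-k}$. The \textit{test elements} are the pairs $x_k := (h_k,\beta_k) \in S$.
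\end{Def}

For $k \in D$, $\beta_k$ is an eigenvalue of $h_k$, so all conjugates of $x_k$ lie in $X$. These elements will bound $\sigma_S(X)$, while $x_0$ will bound $\sigma(S)$.

\begin{Rem}
In \cite[Section 4]{SW}, the role of $\beta_d$ is played by an eigenvalue of a Singer cycle in $\GL(d,q_1)$. Such an eigenvalue has order $q-1$, so it belongs to $K$ only if $q_2 = q$. Building $h_k$ from an element of $K$ lets us treat all pairs $(q_1,q_2)$ at once.
\end{Rem}

\begin{lem}\label{lem:fixed}
\mbox{}
\begin{enumerate}[(1)]
\item The $2|D|$ integers $k$ and $n-k$, for $k \in D$, are distinct.
\item For $k \in D$, the matrix $h_k$ stabilizes exactly two proper nonzero subspaces, of dimensions $k$ and $n-k$. For each prime $\ell$, it centralizes at most $k$ of the $\ell$-fields.
\item The matrix $h_0$ stabilizes no proper nonzero subspace. For each prime $\ell$, it centralizes at most one $\ell$-field.
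\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $k + k' = n$ with $k, k' \in D$. Two proper divisors of $d$ have sum at most $d < n$, so we may assume that $k = d$. Then $k' = n-d$ divides $d$, and hence is a proper divisor of $n$. This contradicts $n - d > n/a$.

(2) The summands $F_k$ and $F_{n-k}$ are simple $F[h_k]$-modules of different dimensions. So, they are the only proper nonzero submodules of $V$, and the centralizer of $h_k$ in $M_n(q_1)$ is the ring $F_k \oplus F_{n-k}$. An irreducible polynomial of degree $\ell$ over $F$ has at most $k$ roots in $F_k$ (none if $\ell > k$) and at most $\ell$ roots in $F_{n-k}$, so it has at most $k\ell$ roots in this ring. Each $\ell$-field contains $\ell$ roots, and distinct $\ell$-fields share none.

(3) Here $V$ is a simple $F[h_0]$-module, and the centralizer of $h_0$ is the field $F_n$.
\end{proof}

Next, we find the maximal subrings that can contain a test element. They are among those listed in \cite{PeruginelliWerner}, but a direct argument is short.

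\begin{lem}\label{lem:maximal}
A maximal subring $T$ of $S$ that contains a conjugate of a test element has one of the following forms:
\begin{enumerate}[(a)]
\item $\Stab(U) \oplus K$, where $U$ is a proper nonzero subspace of $V$;
\item $C(L) \oplus K$, where $L$ is an $\ell$-field for some prime $\ell$;
\item $M_n(q_1) \oplus K'$, where $K'$ is a proper subfield of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The list is closed under conjugation, so we may assume that $x_k \in T$. Let $B$ be the $F$-span of $1$ and the first components of the elements of $T$; this is a subring of $M_n(q_1)$. Suppose that $B \ne M_n(q_1)$. By Theorem \ref{thm:density}, either $B$ stabilizes a proper nonzero subspace, or $B$ centralizes a field properly containing $F$, and hence an $\ell$-field. By maximality, $T$ has form (a) or (b).

Now suppose that $B = M_n(q_1)$, and let
\[
I := \{y \in M_n(q_1) : (cy,0) \in T \text{ for all } c \in F\}.
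\]
This $F$-subspace is stable under left and right multiplication by the first components of elements of $T$, so it is an ideal of $M_n(q_1)$. We claim that $I \ne \{0\}$. Let $\mu$ be the minimal polynomial of $\beta_k$ over $\F_p$. The degrees of $\beta_k$ and $\gamma_k$ over $F$ differ: they are $k$ and $n-k$ if $k \in D$, and $d$ and $n$ if $k = 0$. So $\F_p(\beta_k) \ne \F_p(\gamma_k)$, and therefore $\mu(\gamma_k) \ne 0$. For $j \ge 1$, the element $x_k^j \mu(x_k)$ of $T$ has second component $0$, and its first component acts as $0$ on $F_k$ and as $\gamma_k^j \mu(\gamma_k)$ on $F_{n-k}$. As $j$ varies, the latter multiplier takes every value in $F_{n-k}^\times$, and in particular every value in $F^\times$. Thus the projection of $V$ onto $F_{n-k}$ lies in $I$, proving the claim. Since $M_n(q_1)$ is simple, $T$ contains $M_n(q_1) \oplus \{0\}$. As $\beta_k \ne 0$, it follows that $T$ has form (c).
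\end{proof}

\section{The covering number of \texorpdfstring{$A(n,q_1,q_2)$}{A(n,q1,q2)}}\label{sect:AGL}

For a maximal subring $T$ of $S$ and $k \in D \cup \{0\}$, let $P_k(T)$ be the proportion of $g \in \GL(n,q_1)$ for which $(g^{-1}h_kg, \beta_k) \in T$. If a family $\mcC$ of maximal subrings covers the conjugates of $x_k$, then
\begin{equation}\label{eq:sum}
\sum_{T \in \mcC} P_k(T) \ge 1.
\end{equation}

These proportions are easy to find. By Lemma \ref{lem:maximal}, they vanish unless $T$ has form (a), (b), or (c). The matrix $g^{-1}h_kg$ stabilizes $U$ exactly when $h_k$ stabilizes $gU$, and it centralizes $L$ exactly when $h_k$ centralizes $gLg^{-1}$. As $g$ varies, $gU$ runs equally often through all subspaces of dimension $\dim U$, and $gLg^{-1}$ runs equally often through all $\ell$-fields. With Lemma \ref{lem:fixed}, this gives the following values for the three forms.
\begin{enumerate}[(a)]
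\item $P_k(T) = 1/\binom{n}{k}_{q_1}$ if $\dim U \in \{k, n-k\}$, and $P_k(T) = 0$ otherwise.
\item $P_k(T) \le d/N_\ell$ for $k \in D$, and $P_0(T) \le 1/N_\ell$.
\item $P_k(T) = 1$ if $K_k \subseteq K'$, and $P_k(T) = 0$ otherwise.
\end{enumerate}

\begin{thm}\label{thm:general}
We have $\sigma_S(X) = t$. If $(n,q_1) \ne (3,2)$, then $\sigma(S) > q^n + t$.
\end{thm}

\begin{proof}
The upper bound for $\sigma_S(X)$ is obtained as in \cite{SW}. Let $(h,\beta) \in X$. If $\beta$ has degree $d$ over $F$, then the characteristic polynomial of $h$ has an irreducible factor of degree $d$, so $h$ stabilizes a subspace of dimension $d$. Otherwise, $\beta \in K_k$ for some $k \in D \setminus \{d\}$. Thus $X$ is covered by the subrings $\Stab(U) \oplus K$ with $\dim U = d$ and $M_n(q_1) \oplus K_k$ with $k \in D \setminus \{d\}$, and $\sigma_S(X) \le t$.

Since $S$ is finite, for the lower bounds we need only consider covers by maximal subrings. Give such a subring the weight
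\[
w(T) := \binom{n}{d}_{q_1} P_d(T) + \sum_{k \in D \setminus \{d\}} P_k(T).
\]
(This takes the place of the criterion in \cite[Lemma 5.1]{GaronziKappeSwartz}.) By \eqref{eq:sum}, the weights in any cover of $X$ add up to at least $t$. So $\sigma_S(X) \ge t$ will follow once we check that $w(T) \le 1$ for each of the three forms.
\begin{enumerate}[(a)]
\item By Lemma \ref{lem:fixed}(1), at most one term of $w(T)$ is nonzero, and that term is at most $1$.
\item By Lemma \ref{lem:estimate}, $w(T) \le dt/N_\ell < 1$.
\item The proper subfield $K'$ does not contain $K_d = K$, and it contains at most one maximal subfield of $K$. So $w(T) \le 1$.
\end{enumerate}

Finally, $P_0(T) = 0$ unless $T$ has form (b). If $(n,q_1) \ne (3,2)$, then Lemma \ref{lem:estimate} gives $P_0(T) < 1/(q^n+t)$ for every maximal subring $T$. By \eqref{eq:sum}, $\sigma(S) > q^n + t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
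By Theorem \ref{thm:small}, we may assume that $n \ge 3$ and $d < n - n/a$. If $(n,q_1) \ne (3,2)$, then Theorem \ref{thm:general} and Proposition \ref{prop:reduction} show that $R$ is $\sigma$-elementary, with $\sigma(R) = q^n + t$. If $(n,q_1) = (3,2)$, then $d = 1$, $q^n = 8$, and $\sigma_S(X) = t = 7$, while \eqref{eq:upper} gives $\sigma(S) \le 8 + 7$. By Proposition \ref{prop:reduction}, $R$ is not $\sigma$-elementary in this case.
\end{proof}

\end{document}
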